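\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\Zde}{\mathbb{Z}_{\eps}^{d}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\He}{\mathcal{H}_{\eps}}
\newcommand{\ue}{u_{\eps}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of homogenization to the fractional $p$-Laplacian for the random conductance model with degenerate ergodic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

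\begin{document}
\maketitle

\begin{abstract}
Flegel and Heida showed that discrete $p$-Laplace energies with long-range jumps and ergodic weights converge almost surely to a fractional $p$-Laplace energy, provided the weights have a first moment and a suitable negative moment. We give a short proof of this theorem. One maximal inequality controls both the large and the small weights, and compactness follows by comparing averages over balls of dyadic radii.

The argument also enlarges the range of exponents. In particular, sequences of bounded energy are precompact in $L^p$ without any strengthening of the moment condition.
\end{abstract}

\section{Introduction}

In \cite{FH}, Flegel and Heida determined the large-scale behavior of a random conductance model on $\Zde:=\eps\Z^d$ in which any two sites interact. Fix $s\in(0,1)$ and $p\in(1,\infty)$, and let $0<\eps\le1$. For an open set $U\subset\Rd$ put $U^\eps:=U\cap\Zde$. The interaction energy and the total energy of $u:\Zde\to\R^m$ in $U$ are
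\begin{align*}
I_\eps(u;U)&:=\eps^{2d}\sum_{x\ne y\in U^\eps}c_{\frac x\eps,\frac y\eps}\frac{V(u(x)-u(y))}{|x-y|^{d+ps}}\,,\\
\sE_\eps(u;U)&:=I_\eps(u;U)+\eps^d\sum_{x\in U^\eps}\big(G(u(x))-f_\eps(x)\cdot u(x)\big)\,.
\end{align*}
Their continuum counterparts are
\[
I(u;U):=\E(c)\iint_{U\times U}\frac{V(u(x)-u(y))}{|x-y|^{d+ps}}\dd x\dd y\,,\qquad
\sE(u;U):=I(u;U)+\int_U\big(G(u)-f\cdot u\big)\,.
\]
When $U=\Rd$ we omit it and speak of the global energy. The main theorem of Flegel and Heida \cite[Theorem 4]{FH} says that $\sE_\eps$, restricted to functions vanishing outside a bounded domain, almost surely Mosco-converges to $\sE$, and that sequences of bounded energy are precompact. We reprove it under the following hypotheses.

\begin{assumption}\label{a:c}
The field $(c_{i,j})_{(i,j)\in\Z^{2d}}$ is positive, stationary and ergodic under the shifts of $\Z^{2d}$. Moreover, $\E(c)+\E(c^{-q})<\infty$ for some finite $q>\max\{\frac d{ps},\frac1{p-1}\}$.
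\end{assumption}

\begin{assumption}\label{a:V}
The function $V:\R^m\to\R$ is continuous, and $\alpha|\xi|^p\le V(\xi)\le\beta|\xi|^p$ for some $\alpha,\beta>0$.
\end{assumption}

\begin{rem}
These follow from Assumptions 1 and 3 of \cite{FH}; the case $q=\infty$ is covered by taking $q$ large. We obtain compactness in $L^r$ for all $r<\bar p$, where
\[
\frac1{\bar p}:=\max\Big\{0,\ \frac1p+\frac1{pq}-\frac sd\Big\}\,.
\]
The range in \cite{FH} is $r<p_q^\star$, where $1/p_q^\star=\frac1p+\frac2{pq}-\frac sd$. Since $\bar p>p$, we may always take $r=p$, for which \cite{FH} requires $q>\frac{2d}{ps}$.
\end{rem}

The proof in \cite{FH} first builds a theory of discrete Sobolev--Slobodeckij spaces. It includes a Sobolev inequality proved by a level-set decomposition, uniform extension operators and a Fr\'echet--Kolmogorov argument. The energy is then split into short, intermediate and long jumps. Each range needs its own ergodic estimate, and the intermediate one uses an extended ergodic theorem from \cite{FHS}.

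We replace all of this by three lemmas. Lemma \ref{l:max} is a maximal inequality that treats all jump lengths at once. Applied to $c^{-q}$, it shows that a function is close in $L^r$ to its local averages, which gives coercivity and compactness together (Lemma \ref{l:compact}). Applied to $(c-M)_+$, it reduces the passage to the limit to bounded weights, where dominated convergence suffices (Lemma \ref{l:limit}). Beyond basic real analysis, the proof of the main theorem imports only the ergodic theorem for bounded fields and the density of test functions. It uses no embedding or extension theorem.

The closest earlier work, besides \cite{FH}, concerns continuum models. Kassmann, Piatnitski and Zhizhina \cite{KPZ} treat uniformly elliptic kernels by pairing weakly convergent coefficients with strongly convergent integrands, and we do the same for the truncated weights. Chen, Chen, Kumagai and Wang \cite{CCKW} allow degenerate and unbounded coefficients for $p=2$ and also use truncation. Their coefficients are stationary only under diagonal shifts, and they impose structural conditions and moments of order greater than one. Discrete models with independent bonds are studied in \cite{CKK,DHH}, and other weighted ergodic theorems can be found in \cite{BD,DNS,Fa}.

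The individual tools are known. The use of H\"older's inequality to remove the weights, the dyadic shells and the approximation by test functions come from \cite{FH}. Combining truncation with a maximal inequality is the classical route to pointwise ergodic theorems \cite{Kr}, and the summation of weak-type bounds goes back to Stein and Weiss \cite{SW}. Telescoping averages over balls is the method of Campanato \cite{Ca}; see also \cite{HK}. Our contribution is to combine them into a short proof with a better exponent.

Section \ref{s:main} states the main result, Theorem \ref{t:main}, and its variants for other constraints. Section \ref{s:prelim} contains the maximal inequality and the compactness lemma, and Section \ref{s:proofs} completes the proofs. The appendix recalls a standard covering argument and gives examples that explain the form of the statements.

\section{Main results}\label{s:main}

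For $x\in\Rd$ let $x_\eps\in\Zde$ be the point with $x\in x_\eps+[-\frac\eps2,\frac\eps2)^d$. We identify a lattice function $u$ with the step function $x\mapsto u(x_\eps)$. The norm of $L^r(\Rd)$ is written $\|\cdot\|_r$, and
\[
\|u\|_{L^r(U^\eps)}^r:=\eps^d\sum_{x\in U^\eps}|u(x)|^r\,,\qquad
\He(U):=\{u:\Zde\to\R^m\,:\,u=0\text{ on }\Zde\setminus U\}\,.
\]
We put $r':=r/(r-1)$. Limits are taken as $\eps\to0$, and compactness statements refer to an arbitrary null sequence. Assumptions \ref{a:c} and \ref{a:V} are in force throughout. All theorems hold on one event of full probability, which does not depend on the domain or on $V$, $G$ and $f_\eps$.

\subsection{Homogenization of the global energy}

\begin{assumption}\label{a:G}
The set $Q\subset\Rd$ is bounded and open, and $r\in[p,\bar p)$. The function $G$ is continuous, $G(0)=0$ and $0\le G(\xi)\le\beta(1+|\xi|^r)$. The functions $f_\eps\in\He(Q)$ are bounded in $L^{r'}(\Rd)$ and converge weakly to $f$.
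\end{assumption}

\begin{thm}\label{t:main}
Under Assumption \ref{a:G}, the following holds almost surely.
\begin{enumerate}
\item There are $C,C'$ such that for all $\eps\in(0,1]$ and $u\in\He(Q)$
\begin{equation}\label{e:coercive}
\|u\|_r^p+I_\eps(u)\le C\sE_\eps(u)+C'\,.
\end{equation}
If $\ue\in\He(Q)$ and $\sup_\eps\sE_\eps(\ue)<\infty$, then a subsequence converges in $L^r(\Rd)$ and a.e.\ to some $u\in W^{s,p}(\Rd)$ that vanishes outside $\overline Q$ and satisfies
\[
\liminf_{\eps\to0}\sE_\eps(\ue)\ge\sE(u)\,.
\]
\item Let $Q$ have a continuous, for instance Lipschitz, boundary. For every $u\in L^r(\Rd)$ vanishing outside $Q$ there are $\ue\in\He(Q)$ with
\[
\ue\to u\ \text{ in }L^r(\Rd)\qquad\text{and}\qquad\sE_\eps(\ue)\to\sE(u)\in(-\infty,\infty]\,.
\]
For arbitrary $Q$, this holds for every $u$ in the closure of $C_c^\infty(Q)$ in $W^{s,p}(\Rd)$.
\end{enumerate}
\end{thm}

Applied to subsequences, Part 1 gives the lower bound along every weakly convergent sequence. Together with Part 2 this is Mosco convergence in $L^r$.

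\begin{rem}[Comparison with {\cite[Theorem 4]{FH}}]\label{r:compare}
There, $G$ and $f_\eps$ come with separate exponents $k,r<p_q^\star$. That case follows from ours with the exponent $\max\{p,k,r\}$. The values of $f_\eps$ outside $Q^\eps$ do not enter the energy. For Lipschitz $Q$ it suffices that $f_\eps$ be bounded and weakly convergent in $L^{r'}(Q)$, because a fixed fraction of each cell centered in $Q$ lies in $Q$.

Two points of the printed statement need correction. First, the a priori bound appears as $\|u\|_r\le C\sE_\eps(u)$. This fails for small multiples of a fixed $u\neq0$ when $G=f_\eps=0$; the bound derived in the proof in \cite{FH} has the form \eqref{e:coercive}. Second, $Q$ is only called a bounded domain, although $W^{s,p}(Q)$ is introduced in \cite{FH} for Lipschitz domains. For these, $|\partial Q|=0$ and $W^{s,p}(Q)\subset L^r(Q)$, so Theorem \ref{t:main} gives the full convergence statement. Without any condition on $\partial Q$ that statement is false, see Appendix \ref{s:examples}(i).
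\end{rem}

The remaining two theorems are by-products of the same lemmas. The first concerns the whole space.

\begin{thm}\label{t:space}
Let $G:\R^m\to[0,\infty)$ be convex with $G(0)=0$, let $B$ be a ball, and let $f_\eps$ be bounded in $L^{r'}(\Rd)$. Assume one of the following.
\begin{enumerate}
\item[(A)] $r\in[p,\bar p)$, $f_\eps\in\He(B)$ and $f_\eps\to f$ weakly in $L^{r'}(\Rd)$.
\item[(B)] $r\in(1,\infty)$, $G(\xi)\ge\alpha|\xi|^r$ and $f_\eps\to f$ strongly in $L^{r'}(\Rd)$. Here the energies are set to $+\infty$ outside $L^r$.
\end{enumerate}
Then the following holds almost surely.
\begin{enumerate}
\item Let $\sup_\eps\sE_\eps(\ue)<\infty$, and in case (A) let the means of $\ue$ over $B^\eps$ be bounded. Then a subsequence converges a.e.\ to some $u$ with $I(u)<\infty$ and $\liminf\sE_\eps(\ue)\ge\sE(u)$.
\item For every $u\in W^{s,p}(\Rd)$ there are lattice functions $\ue\to u$ a.e.\ with $\sE_\eps(\ue)\to\sE(u)$.
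\end{enumerate}
\end{thm}

This is a corrected form of \cite[Theorem 5]{FH}. We have added the bound on the means and the strong convergence in (B), and we conclude $I(u)<\infty$ rather than $u\in W^{s,p}(\Rd)$. The reasons are given in Appendix \ref{s:examples}(ii).

\subsection{Homogenization of the local energy}

Let $\cH_{\eps,(0)}(Q)$ and $W^{s,p}_{(0)}(Q)$ consist of the functions with mean zero in $\He(Q)$ and $W^{s,p}(Q)$. Let $\cH_{\eps,0}(Q)$ consist of those $u\in\He(Q)$ that vanish at every lattice point $x$ for which $x+[-\eps,\eps]^d$ meets $\partial Q$. Finally, $W_0^{s,p}(Q)$ is the closure of $C_c^\infty(Q)$ in $W^{s,p}(Q)$; for Lipschitz $Q$ and $ps>1$ this is the space of functions with zero trace.

\begin{thm}\label{t:local}
Let Assumption \ref{a:G} hold for a Lipschitz domain $Q$. Let $(X_\eps,X)$ be either $(\cH_{\eps,(0)}(Q),W^{s,p}_{(0)}(Q))$ or $(\cH_{\eps,0}(Q),W_0^{s,p}(Q))$. Then the following holds almost surely.
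\begin{enumerate}
\item If $\ue\in X_\eps$ and $\sup_\eps\sE_\eps(\ue)<\infty$, then a subsequence converges in $L^r(Q)$ and a.e.\ to some $u\in X$ with $\liminf\sE_\eps(\ue;Q)\ge\sE(u;Q)$. In the case of mean zero it suffices that $\sup_\eps\sE_\eps(\ue;Q)<\infty$.
\item For every $u\in X$ there are $\ue\in X_\eps$ with $\ue\to u$ in $L^r(Q)$ and $\sE_\eps(\ue;Q)\to\sE(u;Q)$.
\end{enumerate}
\end{thm}

This gives \cite[Theorems 6 and 7]{FH} on every Lipschitz domain, without the uniform extension property assumed in the latter. (The lower bound is printed there with $\sE(u)$ in place of $\sE(u;Q)$, which is incompatible with Part 2.) As in \cite{FH}, the Dirichlet case assumes a bound on the global energy. Appendix \ref{s:examples}(iii) shows that a bound on the local energy is not enough.

\section{Preliminaries}\label{s:prelim}

We write $B_\rho(x)$ for open balls, $B_\rho:=B_\rho(0)$ and $a\wedge b:=\min\{a,b\}$. For a field $a$ on $\Z^{2d}$ we put $a^\eps(x,y):=a_{x_\eps/\eps,\,y_\eps/\eps}$ for $x,y\in\Rd$. Constants $C$ never depend on $\eps$. After Section \ref{s:ergodic} they may depend on the realization of $c$.

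\subsection{Sobolev--Slobodeckij spaces}

The space $W^{s,p}(U)$ consists of the functions for which
\[
\|u\|_{L^p(U)}^p+\iint_{U\times U}\frac{|u(x)-u(y)|^p}{|x-y|^{d+ps}}\dd x\dd y<\infty\,.
\]
By Assumption \ref{a:V} and the generalized dominated convergence theorem, $I(\cdot\,;U)$ is continuous on this space. We need the following density result \cite[Theorem 6]{FSV}.

\begin{itemize}
\item[(D)] Let $Q$ be bounded and open with continuous boundary, that is, locally the subgraph of a continuous function. Then every $u\in W^{s,p}(\Rd)$ that vanishes a.e.\ outside $Q$ is a limit in $W^{s,p}(\Rd)$ of functions in $C_c^\infty(Q)$.
\end{itemize}

Only for Theorems \ref{t:space} and \ref{t:local} do we use two further standard facts \cite{DPV}. If $U$ is $\Rd$ or a bounded Lipschitz domain, then restrictions of $C_c^\infty(\Rd)$ functions are dense in $W^{s,p}(U)$; on $\Rd$ they are obtained by cutting off and mollifying. Moreover, $W^{s,p}(U)$ embeds continuously into $L^r(U)$ if $p\le r<\infty$ and $\frac1r>\frac1p-\frac sd$.

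\subsection{Dynamical systems}\label{s:ergodic}

Let $a\ge0$ be a stationary field on $\Z^n$. We use the ergodic theorem and the maximal ergodic inequality in the following forms, see \cite{Te} or \cite[Chapter 6]{Kr}.

\begin{itemize}
\item[(E1)] If $a$ is bounded and ergodic and $R\subset\R^n$ is a box with a vertex at the origin, then the mean of $a$ over $\Z^n\cap\lambda R$ tends to $\E(a)$ almost surely as $\lambda\to\infty$.
\item[(E2)] If $\mathcal F$ is a family of finite boxes in $\Z^n$, centered at the origin and totally ordered by inclusion, then for all $\lambda>0$
\[
\P\Big(\sup_{F\in\mathcal F}\frac1{\#F}\sum_{i\in F}a_i>\lambda\Big)\le\frac{2^n\E(a)}\lambda\,.
\]
\end{itemize}

It matters that the constant in (E2) does not depend on the shape of the boxes, so we recall the proof in Appendix \ref{s:covering}.

For $L\in\N$ and $\gamma\in(0,1]$ define
\begin{align*}
W_{L,\gamma}(x,y)&:=\big(\one_{B_L}(x)+\one_{B_L}(y)\big)\frac{\big(|x-y|\wedge|x-y|^{-1}\big)^\gamma}{|x-y|^d}\,,\\
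N_{L,\gamma}(a)&:=\sup_{0<\eps\le1}\eps^{2d}\sum_{x\ne y\in\Zde}a^\eps(x,y)\,W_{L,\gamma}(x,y)\,.
\end{align*}
Note that $W_{L,\gamma}\in L^1(\R^{2d})$.

\begin{lem}\label{l:max}
There is $C=C(d,L,\gamma)$ such that for every stationary field $a\ge0$ on $\Z^{2d}$ and every $\lambda>0$
\[
\P\big(N_{L,\gamma}(a)>\lambda\big)\le C\,\E(a)/\lambda\,.
\]
\end{lem}

\begin{proof}
The transposed field $(a_{j,i})$ is also stationary, so it suffices to treat the part of the sum that contains $\one_{B_L}(x)$. For $k\in\Z$ let $M_k$ be the supremum over $\eps\in(0,1]$ of the means of the stationary field $(i,z)\mapsto a_{i,i+z}$ over the boxes
\[
F_{k,\eps}:=\big\{(i,z)\in\Z^{2d}\,:\,|i|_\infty\le L/\eps,\ |z|_\infty\le2^k/\eps\big\}\,.
\]
Lattice pairs with $2^{k-1}<|x-y|\le2^k$ exist only if $\eps\le2^k$. In that case $\eps^{2d}\#F_{k,\eps}\le C2^{kd}$, and on these pairs $W_{L,\gamma}\le C2^{-kd-\gamma|k|}$. Hence, for every $\eps$, the sum is at most
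\[
C\sum_{k\in\Z}2^{-\gamma|k|}M_k\,.
\]
This is at most $C\lambda$ unless $M_k>\lambda2^{\gamma|k|/2}$ for some $k$. For fixed $k$ the boxes are nested, so by (E2) the latter event has probability at most $4^d\E(a)\lambda^{-1}\sum_k2^{-\gamma|k|/2}$.
\end{proof}

It follows that almost surely, for all $L\in\N$ and all rational $\gamma\in(0,1]$,
\begin{gather}
\int(c^\eps\wedge M)\,h_\eps\to\E(c\wedge M)\int h\qquad\text{whenever $M\in\N$ and $h_\eps\to h$ in $L^1(\R^{2d})$}\,,\label{e:weak}\\
N_{L,\gamma}\big((c-M)_+\big)\to0\qquad\text{as }M\to\infty\,,\label{e:large}\\
N_{L,\gamma}(c^{-q})<\infty\,.\label{e:small}
\end{gather}
Indeed, (E1) gives \eqref{e:weak} when $h_\eps=h$ is the indicator of a rational box with a vertex at the origin. These countably many indicators span a dense subspace of $L^1$, and $c^\eps\wedge M$ is uniformly bounded, so the general case follows. The sequence in \eqref{e:large} is non-increasing, and it tends to zero in probability by Lemma \ref{l:max}. The same lemma gives \eqref{e:small}.

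From now on we fix a realization with these three properties. The rest of the proof is deterministic.

\subsection{Weighted discrete Sobolev inequality and compactness}

For Theorem \ref{t:main}, the next lemma is needed only when $U$ is a ball.

\begin{lem}\label{l:compact}
Let $U$ be a bounded Lipschitz domain and $r\in[p,\bar p)$. There is $C$ such that every $u\in\He(U)$, with mean $\bar u$ over $U^\eps$, satisfies
\begin{equation}\label{e:poincare}
\|u-\bar u\|_{L^r(U^\eps)}\le C\,I_\eps(u;U)^{1/p}\,.
\end{equation}
If $\ue\in\He(U)$ and $\|\ue\|_r+I_\eps(\ue;U)$ is bounded as $\eps\to0$, then a subsequence converges in $L^r(\Rd)$.
\end{lem}

\begin{proof}
Define $t$ by $\frac1t=\frac1p+\frac1{pq}$, so that $1<t<p\le r$. Since $r<\bar p$, there is $\sigma\in(0,s)$ with $\theta:=\sigma-\frac dt+\frac dr>0$.

\textbf{Step 1: Removing the weights.} Write
\[
\frac{|u(x)-u(y)|}{|x-y|^\sigma}=\frac{(c^\eps)^{1/p}|u(x)-u(y)|}{|x-y|^s}\cdot(c^\eps)^{-1/p}|x-y|^{s-\sigma}
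\]
and apply H\"older's inequality with exponents $p$ and $pq$, giving the pair $(x,y)$ the mass $\eps^{2d}|x-y|^{-d}$. This yields
\begin{align*}
[u]&:=\Big(\eps^{2d}\sum_{x\ne y\in U^\eps}\frac{|u(x)-u(y)|^t}{|x-y|^{d+\sigma t}}\Big)^{\frac1t}\\
&\le\big(\alpha^{-1}I_\eps(u;U)\big)^{\frac1p}\Big(\eps^{2d}\sum_{x\ne y\in U^\eps}(c^\eps)^{-q}|x-y|^{pq(s-\sigma)-d}\Big)^{\frac1{pq}}\,.
\end{align*}
The last bracket is at most $CN_{L,\gamma}(c^{-q})$ if $U\subset B_L$ and $\gamma\le pq(s-\sigma)$. Thus $[u]\le CI_\eps(u;U)^{1/p}$ by \eqref{e:small}.

\textbf{Step 2: Local averages.} Let $\rho_0:=1+\operatorname{diam}U$. For $x\in U^\eps$ put $D_\rho(x):=U^\eps\cap B_\rho(x)$. Then
\begin{equation}\label{e:volume}
C^{-1}\rho^d\le\eps^d\#D_\rho(x)\le C\rho^d\qquad\text{for }\eps/2\le\rho\le\rho_0\,.
\end{equation}
For the lower bound, note that $U\cap B_\rho(x)$ contains a ball of radius $\kappa\rho$ with $\kappa=\kappa(U)>0$. If $\kappa\rho\ge\sqrt d\,\eps$, this ball contains enough lattice points. Otherwise the point $x$ alone suffices.

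Define $A_\rho u\in\He(U)$ by letting $A_\rho u(x)$ be the mean of $u$ over $D_\rho(x)$. Let $\eps<\rho\le\rho_0$ and $w:=A_\rho u-A_{\rho/2}u$. Then $w(x)$ is the mean of $u(y)-u(z)$ over $D_\rho(x)\times D_{\rho/2}(x)$. By Jensen's inequality, \eqref{e:volume} and $|y-z|<2\rho$,
\[
|w(x)|^t\le C\rho^{\sigma t-d}\,\eps^{2d}\sum_{y\ne z\in D_\rho(x)}\frac{|u(y)-u(z)|^t}{|y-z|^{d+\sigma t}}\,.
\]
Each pair $(y,z)$ occurs for at most $C(\rho/\eps)^d$ points $x$. Taking the maximum and the sum over $x$, we get
\begin{equation}\label{e:two}
\|w\|_\infty\le C\rho^{\sigma-d/t}[u]\,,\qquad\|w\|_t\le C\rho^\sigma[u]\,.
\end{equation}
Hence $\|w\|_r\le\|w\|_t^{t/r}\|w\|_\infty^{1-t/r}\le C\rho^\theta[u]$. We sum this over the radii $\rho,\rho/2,\rho/4,\dots$ Since averaging over a radius at most $\eps$ leaves $u$ unchanged, we obtain
\begin{equation}\label{e:key}
\|u-A_\rho u\|_r\le C\rho^\theta I_\eps(u;U)^{1/p}\qquad\text{for }0<\rho\le\rho_0\,.
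\end{equation}
The case $\rho=\rho_0$ is \eqref{e:poincare}.

\textbf{Step 3: Compactness.} Pass to a subsequence that converges weakly in $L^r(\Rd)$, and fix $\rho$. For $x\in U$ and small $\eps$, the value $A_\rho\ue(x)$ is the mean of the step function $\ue$ over $\{y:y_\eps\in D_\rho(x_\eps)\}$. The indicator of this set converges to that of $U\cap B_\rho(x)$ in $L^1$ and in $L^{r'}$, so $A_\rho\ue(x)$ converges. For $x\notin\overline U$ it is eventually zero. The functions $A_\rho\ue$ have uniformly bounded supports, and $|A_\rho\ue|\le C\rho^{-d/r}$ for small $\eps$ by \eqref{e:volume}. Hence they converge in $L^r$. As $\rho$ is arbitrary, \eqref{e:key} shows that $\ue$ is a Cauchy sequence in $L^r$.
\end{proof}

\section{Proof of Theorems \ref{t:main}, \ref{t:space} and \ref{t:local}}\label{s:proofs}

\subsection{An auxiliary lemma}

For $\varphi\in C_c^\infty(\Rd)$ let $\varphi_\eps$ be its restriction to $\Zde$. As step functions, the $\varphi_\eps$ converge uniformly to $\varphi$.

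\begin{lem}\label{l:limit}
Let $U\subset\Rd$ be open with $|\partial U|=0$.
\begin{enumerate}
\item[(i)] If lattice functions $\ue$ converge a.e.\ in $U$ to $u$, then $\liminf I_\eps(\ue;U)\ge I(u;U)$.
\item[(ii)] If $\varphi\in C_c^\infty(\Rd)$, then $I_\eps(\varphi_\eps;U)\to I(\varphi;U)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $I_\eps(\ue;U)=\int_{\R^{2d}}c^\eps g_\eps$, where
\[
g_\eps(x,y):=\one_U(x_\eps)\one_U(y_\eps)\frac{V(\ue(x)-\ue(y))}{|x_\eps-y_\eps|^{d+ps}}
\]
if $x_\eps\ne y_\eps$, and $g_\eps(x,y):=0$ otherwise. The functions $g_\eps\ge0$ converge a.e.\ to a function $g$ with $I(u;U)=\E(c)\int g$.

(i) Let $h_M:=M\one_{B_M\times B_M}$. Then $g_\eps\wedge h_M\to g\wedge h_M$ in $L^1$, and \eqref{e:weak} gives
\[
\liminf_{\eps\to0}\int c^\eps g_\eps\ge\lim_{\eps\to0}\int(c^\eps\wedge M)(g_\eps\wedge h_M)=\E(c\wedge M)\int g\wedge h_M\,.
\]
Let $M\to\infty$ and use monotone convergence.

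(ii) Take $\ue=\varphi_\eps$. Choose $L$ with $\operatorname{supp}\varphi\subset B_L$ and a positive rational $\gamma\le\min\{1,ps,p-ps\}$. Since $\varphi$ is bounded and Lipschitz, for $x_\eps\ne y_\eps$ we have
\[
g_\eps(x,y)\le CW_{L,\gamma}(x_\eps,y_\eps)\le C'W_{L+d,\gamma}(x,y)\,.
\]
The second inequality holds because $|x-y|\le(1+\sqrt d)|x_\eps-y_\eps|$ and the radial factor of $W_{L,\gamma}$ is non-increasing. By dominated convergence, $g_\eps\to g$ in $L^1(\R^{2d})$. We split $c=c\wedge M+(c-M)_+$ and use \eqref{e:weak} to get
\[
\limsup_{\eps\to0}\int c^\eps g_\eps\le\E(c\wedge M)\int g+CN_{L,\gamma}\big((c-M)_+\big)\,.
\]
By \eqref{e:large}, the right-hand side tends to $I(\varphi;U)$ as $M\to\infty$. The matching lower bound is (i).
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{s:mainproof}

The lower-order terms are continuous. More precisely, if $v_\eps\to v$ in $L^r(\Rd)$ with supports in a fixed bounded set, then Assumption \ref{a:G} gives
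\begin{equation}\label{e:lower}
\int G(v_\eps)\to\int G(v)\qquad\text{and}\qquad\int f_\eps\cdot v_\eps\to\int f\cdot v\,.
\end{equation}

\paragraph{Proof of Part 1.}
Choose a ball $U\supset Q$ so large that $\eps^d\#(U^\eps\setminus Q)\ge1$ for all $\eps\le1$. A function $u\in\He(Q)$ vanishes on $U^\eps\setminus Q$, so its mean over $U^\eps$ satisfies $|\bar u|\le\|u-\bar u\|_{L^r(U^\eps)}$. Therefore \eqref{e:poincare} gives
\begin{equation}\label{e:sobolev}
\|u\|_r^p\le CI_\eps(u)\,.
\end{equation}
By Young's inequality, $\|f_\eps\|_{r'}\|u\|_r\le\frac12I_\eps(u)+C$. Since $G\ge0$, it follows that $\sE_\eps(u)\ge\frac12I_\eps(u)-C$, which proves \eqref{e:coercive}.

Now let $\ue$ have bounded energy, and pass to a subsequence along which $\sE_\eps(\ue)$ tends to its lower limit. By \eqref{e:coercive} and Lemma \ref{l:compact}, a further subsequence converges in $L^r$ and a.e.\ to some $u$, which vanishes outside $\overline Q$. Lemma \ref{l:limit}(i) gives $I(u)\le\liminf I_\eps(\ue)<\infty$ along this subsequence. As $r\ge p$, we have $u\in W^{s,p}(\Rd)$. Adding the terms in \eqref{e:lower} yields the lower bound.

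\paragraph{Proof of Part 2.}
We first find $\varphi^k\in C_c^\infty(Q)$ with $\varphi^k\to u$ in $L^r$ and $I(\varphi^k)\to I(u)$. If $I(u)=\infty$, any sequence converging in $L^r$ and a.e.\ will do, by Fatou's lemma. Otherwise $u\in W^{s,p}(\Rd)$. By (D), or by hypothesis if $Q$ is arbitrary, we can take $\varphi^k\to u$ in $W^{s,p}(\Rd)$, so that $I(\varphi^k)\to I(u)$. By \eqref{e:sobolev} and Lemma \ref{l:limit}(ii), $\|\varphi\|_r^p\le CI(\varphi)$ for all $\varphi\in C_c^\infty(Q)$. Applied to $\varphi^k-\varphi^l$, this shows that $\varphi^k\to u$ in $L^r$ as well.

By Lemma \ref{l:limit}(ii) and the continuity of the lower-order terms,
\[
\lim_{k\to\infty}\lim_{\eps\to0}\|\varphi^k_\eps-u\|_r=0\,,\qquad
\lim_{k\to\infty}\lim_{\eps\to0}\sE_\eps(\varphi^k_\eps)=\lim_{k\to\infty}\sE(\varphi^k)=\sE(u)\,.
\]
Hence $\ue:=\varphi_\eps^{k(\eps)}\in\He(Q)$ has the required properties if $k(\eps)\to\infty$ slowly enough.\qed

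\subsection{Proof of Theorem \ref{t:space}}

\paragraph{Proof of Part 1.}
Pass to a subsequence realizing the lower limit. The forcing term is absorbed by $I_\eps$ through \eqref{e:poincare} in case (A), and by $G$ in case (B). Thus $I_\eps(\ue)$ and $\|\ue\|_{L^r(B^\eps)}$ are bounded, and in case (B) so is $\|\ue\|_r$. On each ball $U\supset B$ we apply Lemma \ref{l:compact} to $\ue\one_{U^\eps}$, with exponent $r$ in case (A) and $p$ in case (B). Here \eqref{e:poincare} bounds $\ue$ up to a constant, and the bound on $B^\eps$ controls that constant. So a diagonal subsequence converges a.e.\ to some $u$. The convergence is strong in $L^r_{\mathrm{loc}}$ in case (A) and weak in $L^r$ in case (B). In both cases $\int f_\eps\cdot\ue\to\int f\cdot u$. Lemma \ref{l:limit}(i) and Fatou's lemma treat the other two terms.

\paragraph{Proof of Part 2.}
Choose cutoffs $0\le\chi_k\le1$ and mollifiers $\eta_k$ such that $\varphi^k:=\eta_k*(\chi_ku)$ tends to $u$ in $W^{s,p}(\Rd)$ and a.e., and also in $L^r$ if $u\in L^r$. Convexity and $G(0)=0$ give $\int G(\varphi^k)\le\int G(u)$, so $\int G(\varphi^k)\to\int G(u)$ by Fatou's lemma. Thus $\sE(\varphi^k)\to\sE(u)$ if $u\in L^r$. Otherwise we are in case (B), and $\sE(\varphi^k)\ge\alpha\|\varphi^k\|_r^r-C\|\varphi^k\|_r\to\infty=\sE(u)$. We diagonalize as in Section \ref{s:mainproof}, now requiring $\|\varphi_\eps^{k(\eps)}-\varphi^{k(\eps)}\|_\infty\to0$.\qed

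\subsection{Proof of Theorem \ref{t:local}}

\paragraph{Proof of Part 1.}
Pass to a subsequence realizing $\liminf\sE_\eps(\ue;Q)$. In the Dirichlet case, Theorem \ref{t:main} provides a further subsequence with a limit $u$, which lies in $W_0^{s,p}(Q)$ by (D). In the case of mean zero, note that $\sE_\eps(\ue;Q)\le\sE_\eps(\ue)$. Inequality \eqref{e:poincare} with $U=Q$ replaces \eqref{e:sobolev} and bounds $\|\ue\|_r+I_\eps(\ue;Q)$ as before. Lemma \ref{l:compact} then provides a limit, which has mean zero. In both cases, Lemma \ref{l:limit}(i) with $U=Q$ and \eqref{e:lower} give $I(u;Q)<\infty$ and the lower bound.

\paragraph{Proof of Part 2.}
Choose $\varphi^k\to u$ in $W^{s,p}(Q)$, and hence in $L^r(Q)$. In the Dirichlet case take $\varphi^k\in C_c^\infty(Q)$; then $\varphi^k_\eps\in\cH_{\eps,0}(Q)$ for small $\eps$. In the case of mean zero take $\varphi^k\in C_c^\infty(\Rd)$, subtract from $\varphi^k_\eps$ its mean over $Q^\eps$, and set the result to zero outside $Q^\eps$. This does not change $I_\eps(\,\cdot\,;Q)$, and the subtracted constant tends to zero as first $\eps\to0$ and then $k\to\infty$. Apply Lemma \ref{l:limit}(ii) with $U=Q$ and \eqref{e:lower}, and diagonalize.\qed

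\appendix

\section{Proofs of auxiliary results}

\subsection{Proof of (E2)}\label{s:covering}

This is the classical covering argument. We may assume that $\mathcal F$ is finite, with largest element $F^*$. Let $\Lambda\subset\Z^n$ be a cube. Let $S$ be the set of $i\in\Lambda$ for which the mean of $a$ over $i+F_i$ exceeds $\lambda$ for some $F_i\in\mathcal F$. Go through the boxes $i+F_i$, $i\in S$, in order of decreasing size, and keep each one that is disjoint from those already kept. Every $i\in S$ then lies in $j+F_j-F_j$ for a kept box $j+F_j$. Hence
\[
\#S\le2^n\sum_{j\text{ kept}}\#F_j\le\frac{2^n}\lambda\sum_{i\in\Lambda+F^*}a_i\,.
\]
Take expectations, divide by $\#\Lambda$ and let $\Lambda\uparrow\Z^n$.\qed

\subsection{Counterexamples}\label{s:examples}

These examples are not used in the proofs. In all of them $m=1$ and $V(\xi)=|\xi|^p$, and $G=f_\eps=0$ unless stated otherwise.

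\paragraph{(i) Irregular domains.}
Let $d=2$, $p=4$, $s=\frac34$, $c\equiv1$ and $Q=B_1\setminus\{0\}$. For large $q$ we may take $\sigma>d/t$ in the proof of Lemma \ref{l:compact}, with $U=B_2$. Every $\ue\in\He(Q)$ has $\ue(0)=0$. If the energies are bounded, summing the first bound in \eqref{e:two} gives $|A_\rho\ue(0)|\le C\rho^{\sigma-d/t}$. So the mean of any limit over $B_\rho$ tends to zero with $\rho$. A function $u\in C_c^\infty(B_1)$ with $u(0)=1$ has finite energy and vanishes a.e.\ outside $Q$, but it has no recovery sequence.

\paragraph{(ii) The whole space.}
The constants $\ue\equiv1/\eps$ have zero energy and no convergent subsequence. The constants $\ue\equiv1$ have zero energy and a limit outside $W^{s,p}(\Rd)$. For case (B), let $c\equiv1$, $p=r=2$ and $G(\xi)=\xi^2$. Take $0\ne\varphi\in C_c^\infty(\Rd)$ and $z^\eps\in\Zde$ with $|z^\eps|\to\infty$. Put $f_\eps:=\varphi_\eps(\cdot-z^\eps)$ and $\ue:=\tau f_\eps$. Both tend to zero weakly and pointwise, but for small $\tau>0$ the energies have a negative limit.

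\paragraph{(iii) Loss of the Dirichlet condition.}
Let $d=1$, $Q=(0,1)$, $p=q=2$ and $ps=1.1$. Let $(R_w)_{w\in\Z^2}$ be independent with $\P(R_w\ge\lambda)=\lambda^{-5}$ for $\lambda\ge1$, and put
\[
c_v:=\inf\big\{R_w^{-ps}\,:\,|v-w|_\infty\le R_w\big\}\,,\qquad v\in\Z^2\,.
\]
This field is stationary and ergodic, $c\le1$ and $\E(c^{-2})\le9\,\E(R_0^{4.2})<\infty$. By the Borel--Cantelli lemma, almost surely $R_{(n,n)}\ge n^{1/5}$ for infinitely many $n$. For these $n$ let $\eps=1/n$. Take $\varphi\in C_c^\infty((0,2))$ with $\varphi(1)=1$. Let $\ue=\varphi$ on $Q^\eps\setminus\{1-\eps\}$ and $\ue=0$ elsewhere, so that $\ue\in\cH_{\eps,0}(Q)$ for large $n$. The terms of $I_\eps(\ue;Q)$ that involve the point $1-\eps$ add up to at most
\[
Cn^{ps-1}\sum_{j\ne n-1}\frac{c_{n-1,j}+c_{j,n-1}}{|n-1-j|^{1+ps}}\le Cn^{ps-1}R_{(n,n)}^{-ps}\le Cn^{-0.12}\,.
\]
The other terms add up to at most $I_\eps(\varphi_\eps;Q)$. So the local energies are bounded, while the limit $\varphi|_Q$ has nonzero trace.

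\end{document}
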